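\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathrm E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{N_{[]}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[Sharp entropy conditions under strong mixing]{Sharp Entropy Conditions for the Function-Indexed Sequential Empirical Process under Strong Mixing and Nonstationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a function class may be if its sequential empirical process is to be asymptotically equicontinuous for all strongly mixing arrays with a given rate. For $\alpha(k)=O(k^{-a})$ and brackets in $L_p$, where $a>p/(p-2)$, it suffices that $\limsup_{\eps\downarrow0}\log_2\Nb(\eps)/(\log_2\eps)^2<2a$, and the constant $2a$ is exact. In particular, all bounded classes with polynomial bracketing numbers are admissible for every $a>1$. We also find the exact thresholds for subgeometric and geometric rates. In the geometric case, Ossiander's entropy condition alone is not sufficient. A general criterion reduces the sequential problem to the non-sequential one without the usual moments of order $\nu>2$. The proofs rest on Grothendieck's factorization theorem, a Rosenthal-type recursion and a chaining argument that needs no nested partitions.
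\end{abstract}

\section{Introduction}
Let $(X_{i,n})$, $1\le i\le n$, be an array of random variables in a Polish space $\mathcal X$ and let $\F$ be a class of real Borel functions on $\mathcal X$. Put
\[
S_{n,i,j}(f)=\sum_{k=i}^j\big(f(X_{k,n})-\E f(X_{k,n})\big),\qquad
\Z_n(t,f)=n^{-1/2}S_{n,1,\lfloor nt\rfloor}(f).
\]
Then $\Z_n$ is the sequential empirical process on $[0,1]\times\F$, and $\mathbb G_n=\Z_n(1,\cdot)$ is the ordinary one. Limit theorems for $\Z_n$ underlie many change-point tests and self-normalized statistics. Their difficult part is asymptotic equicontinuity, which is the subject of this paper.

For i.i.d.\ data, $\Z_n$ converges weakly if and only if $\mathbb G_n$ does \cite[Thm.~2.12.1]{vdVW}, and Ossiander's condition $\int_0^1\sqrt{\log\Nb(\eps)}\,d\eps<\infty$ is sufficient \cite{Oss}. With brackets in $L_p$, $p>2$, this condition remains sufficient for $\mathbb G_n$ under $\beta$-mixing at a rate $k^{-a}$, $a>p/(p-2)$ \cite{DMR95}. A sequential and nonstationary theory under $\beta$-mixing is given in \cite{PN}. These results rely on coupling, which is not available for general classes under strong ($\alpha$-)mixing.

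The known conditions under strong mixing are far more restrictive. Andrews and Pollard \cite{AP} require polynomial bracketing numbers and a mixing exponent that grows with the degree of the polynomial; see also \cite{Mohr}. Ben Hariz \cite{BH} admits larger classes under geometric mixing, subject to $\int_0^1\log^2\Nb(\eps)\,d\eps<\infty$. Scholze and Steland \cite{SS} derive equicontinuity of $\Z_n$ for nonstationary arrays from bounds on moments of order $\nu>2$ of all block sums, extending an approach of \cite{VS}, and they carry both mixing results over to this setting. The rate $k^{-a}$ with an arbitrary $a>1$ has been reached for special classes, notably indicators of orthants \cite{Rio,Bue} and Lipschitz balls \cite[Ch.~8]{Rio}.

Our contributions are as follows. Theorem~\ref{T:crit} strengthens the main theorem of \cite{SS}. It replaces the quantitative hypothesis of that theorem by a necessary condition on the non-sequential process. This condition is sufficient under a much weaker moment bound, and for strongly mixing arrays it is sufficient without any moment bound on the partial sums. Our main results, Theorems~\ref{T:alg}--\ref{T:opt}, then locate the entropy thresholds under strong mixing:
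\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
rate of $\alpha(k)$ & critical size of $\log_2\Nb(\eps)$\\ \hline
$k^{-a}$ & $2a\,(\log_2\eps)^2$\\
$\exp(-ck^\gamma)$, $0<\gamma<1$ & $\eps^{-2\gamma}$\\
$\exp(-ck)$ & $\eps^{-2}/\log(1/\eps)$, given Ossiander's condition\\ \hline
\end{tabular}
\end{center}
Equicontinuity holds below each threshold, and there is a counterexample at each threshold. Thus the trade-off between mixing exponent and polynomial degree in \cite{AP,Mohr,SS} is unnecessary. On the other hand, $\beta$-mixing cannot be replaced by strong mixing in the theorem of \cite{DMR95}. To our knowledge, the thresholds are new also for the process $\mathbb G_n$ of a stationary sequence.

Section~\ref{S:seq} contains the general criterion and Section~\ref{S:smooth} treats the smoothed process. The results on strongly mixing arrays are stated in Section~\ref{S:mix} and applied in Section~\ref{S:app}. Section~\ref{S:disc} lists what remains open. The longer proofs are in Section~\ref{S:proofs}.

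\textbf{Notation:} We write $\#A$ for the cardinality of $A$, $\|z\|_\G=\sup_{g\in\G}|z(g)|$, $\|\cdot\|_r$ for the $L_r$-norm and $\rho_p(f)=\sup_{i,n}\|f(X_{i,n})\|_p$. For $\sigma$-fields $\mathcal A,\mathcal B$, let $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|$, and let $\varrho(\mathcal A,\mathcal B)\ge4\alpha(\mathcal A,\mathcal B)$ be the maximal correlation. The coefficients $\alpha(k)$ and $\varrho(k)$ are the suprema of these quantities over all $n$ and $t$ for $\mathcal A=\sigma(X_{i,n}:i\le t)$ and $\mathcal B=\sigma(X_{i,n}:i\ge t+k)$. The bracketing number $\Nb(\eps,\F,\rho_p)$ is the least number of pairs $(f_l,b_l)$, with $f_l\in\F$ and $\rho_p(b_l)\le\eps$, such that every $f\in\F$ satisfies $|f-f_l|\le b_l$ for some $l$. Empty sums are zero, and the constants $C$ may change from line to line.

\section{The sequential empirical process}\label{S:seq}
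We assume that $\F$ has a finite measurable envelope $F$ with $\E F(X_{i,n})<\infty$. Outer probabilities $P^*$ and expectations $\E^*$ refer to the canonical model, in which the $X_{i,n}$ are the coordinates of $\mathcal X^n$. Upper bounds for them then hold on every other probability space as well. Given a semimetric $\rho$ on $\F$, let $\F_\delta=\{f-g:f,g\in\F,\ \rho(f,g)\le\delta\}$ and
\[
w_n(\delta)=\sup\{|\Z_n(s,f)-\Z_n(t,g)|:\ |s-t|+\rho(f,g)\le\delta\}.
\]
Asymptotic equicontinuity of $\Z_n$ means that
\begin{equation}\label{AEC}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P^*(w_n(\delta)>\eps)=0\quad\text{for all }\eps>0.\tag{AEC}
\end{equation}
If $(\F,\rho)$ is totally bounded, then \eqref{AEC} and convergence of the finite-dimensional distributions (fidis) imply weak convergence in $\ell^\infty([0,1]\times\F)$ \cite[Thms.~1.5.4 and 1.5.7]{vdVW}. An obviously necessary condition for \eqref{AEC} is
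\begin{equation}\label{E}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\max_{k\le n}P^*\big(\|S_{n,1,k}\|_{\F_\delta}>\eps\sqrt n\big)=0\quad\text{for all }\eps>0.\tag{E}
\end{equation}
Here the maximum is outside the probability, so only ordinary empirical processes are involved. Our basic mixing assumption is
\begin{equation}\label{M}
2<p<\infty,\qquad\rho_p(F)<\infty,\qquad\alpha(k)\le c_\alpha k^{-a}\ \text{ for some }a>\frac p{p-2}.\tag{M}
\end{equation}
This is the classical range for the central limit theorem for a single function in $L_p$; see \cite{DMR94} for its optimality.

\begin{theorem}[Asymptotic equicontinuity]\label{T:crit}
Conditions \eqref{AEC} and \eqref{E} are equivalent in each of the following cases.
\begin{itemize}
\item[(a)] There are a constant $C_0$ and a strictly increasing convex function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ and $\sum_{u\ge0}2^{-u/2}\Phi^{-1}(2^u)<\infty$ such that
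\[
\E^*\Phi\Big(\frac{\|S_{n,i,j}\|_\F}{C_0\sqrt{j-i+1}}\Big)\le1\quad\text{for all }1\le i\le j\le n.
\]
\item[(b)] $(\F,\rho)$ is totally bounded and \eqref{M} holds.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{SS} assumes total boundedness, an $L_\nu$-bound $C\sqrt m$ for one $f_0\in\F$, and an $L_\nu$-bound $C\sqrt m\,(R(\delta)+J(\delta)m^{-\kappa})$ for $\|S_{n,i,j}\|_{\F_\delta}$. Here $m=j-i+1$, $\nu>2$, $0<\kappa<1/2-1/\nu$ and $R(0+)=0$. Markov's inequality then gives \eqref{E}, and taking $\delta$ to be the diameter of $\F$ gives (a) with $\Phi(x)=x^\nu$. In Theorem~\ref{T:crit} no rate is needed, and $\Phi(x)=x^2\log^b(e+x)$ is allowed for every $b>2$.
\end{remark}

Part (b) yields an exact analogue of the i.i.d.\ result quoted in the introduction.

\begin{corollary}\label{C:seq}
Let $X_{i,n}=X_i$ be a possibly nonstationary sequence as in (b). Then $\Z_n$ satisfies \eqref{AEC} if and only if $\mathbb G_n$ is asymptotically $\rho$-equicontinuous.
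\end{corollary}

Indeed, $n^{-1/2}\|S_{n,1,k}\|_{\F_\delta}$ is at most $\|\mathbb G_k\|_{\F_\delta}$, and it tends to zero for each fixed $k$. So equicontinuity of $\mathbb G_n$ implies \eqref{E}.

\subsection{Proof of Theorem~\ref{T:crit}}
Part (a) is dyadic chaining in an Orlicz norm, as in \cite[Ch.~11]{LT}. Part (b) uses the idea of B\"ucher's Ottaviani-type inequality \cite{Bue}. We need two standard consequences of \eqref{M}. Davydov's inequality $|\Cov(U,V)|\le8\alpha^{1-2/p}\|U\|_p\|V\|_p$, where $\alpha=\alpha(\sigma(U),\sigma(V))$, gives
\begin{equation}\label{var}
\Big\|\sum_{i\in I}\big(g(X_{i,n})-\E g(X_{i,n})\big)\Big\|_2\le C\sqrt{\#I}\,\rho_p(g),\qquad I\subset\{1,\dots,n\}.
\end{equation}
By \cite[Thm.~4.1]{SY}, if $2<r<p$ and $a\ge rp/(2(p-r))$, then
\begin{equation}\label{SY}
\|S_{n,i,j}(g)\|_r\le C\sqrt{j-i+1}\,\rho_p(g).
\end{equation}
Under \eqref{M}, this applies to all $r$ sufficiently close to $2$.

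\begin{proof}[Proof under (a)]
Let $U=\lceil\log_2n\rceil$ and $D_u=\max_{1\le l\le2^u}\|\Z_n(l2^{-u},\cdot)-\Z_n((l-1)2^{-u},\cdot)\|_\F$. For $u\le U$, each increment has at most $3n2^{-u}$ summands. Jensen's inequality for measurable covers thus gives $\E^*D_u\le\sqrt3C_02^{-u/2}\Phi^{-1}(2^u)$. For $u=U$, each increment has at most one summand. Dyadic expansion therefore shows that, for $u\le U$,
\begin{equation}\label{time}
\E^*\sup_{|s-t|\le2^{-u}}\|\Z_n(s,\cdot)-\Z_n(t,\cdot)\|_\F\le5\sum_{v=u}^U\E^*D_v\le C\sum_{v\ge u}2^{-v/2}\Phi^{-1}(2^v).
\end{equation}
The right side tends to zero as $u\to\infty$. For $\delta\le2^{-u}$, the modulus $w_n(\delta)$ is at most three times the supremum in \eqref{time} plus $\max_{l\le2^u}\|\Z_n(l2^{-u},\cdot)\|_{\F_\delta}$. For fixed $u$, the last term is controlled by \eqref{E} and a union bound.
\end{proof}

\begin{proof}[Proof under (b)]
We first note that a set $A\subset\mathcal X^n$ depending only on certain coordinates has a measurable hull depending only on these coordinates. To see this, let $E\supset A$ be Borel. The complement of the projection of $E^c$ onto those coordinates is coanalytic, hence universally measurable, and the cylinder over it lies between $A$ and $E$.

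By \eqref{M}, we can choose $\kappa$ with $1/(1+a)<\kappa<(p-2)/(2p-2)$. Split $\{1,\dots,n\}$ into consecutive blocks of length $\ell=\lceil n^\kappa\rceil$, the last one possibly shorter. Let $D$ be the largest of the sums $2\sum_i(F(X_{i,n})+\E F(X_{i,n}))$ over one block. Then
\[
\|D\|_p\le C\ell(n/\ell)^{1/p}=o(\sqrt n),\qquad n\alpha(\ell)/\ell\to0.
\]
Write $\|\cdot\|=\|\cdot\|_{\F_\delta}$, $x=\eps\sqrt n$ and $u=\max_{k\le n}P^*(\|S_{n,1,k}\|>x)$. For $1\le j\le n/\ell$, let $A_j$, $B_j$ and $E$ be hulls, chosen as above, of
\[
\{\|S_{n,1,j\ell}\|>4x\},\qquad\{\|S_{n,(j+1)\ell+1,n}\|>2x\},\qquad\{\|S_{n,1,n}\|>x\}\cup\{D>x\}.
\]
Then $A_j\subset B_j\cup E$ almost surely and $P(B_j)\le2u$. The events $A_j'=A_j\setminus\bigcup_{i<j}A_i$ are disjoint and satisfy $P(A'_j\cap B_j)\le2uP(A_j')+\alpha(\ell)$. Hence
\[
P^*\Big(\max_{k\le n}\|S_{n,1,k}\|>5x\Big)\le P(D>x)+P\Big(\bigcup_jA_j\Big)\le3u+2P(D>x)+\frac n\ell\alpha(\ell).
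\]
By \eqref{E}, $\sup_t\|\Z_n(t,\cdot)\|_{\F_\delta}$ thus tends to zero in outer probability as $n\to\infty$ and then $\delta\downarrow0$. Replacing $\F$ by a finite net, it remains to control the modulus in time of a single function. This is done by \eqref{time}, which applies to one function with $\Phi(x)=x^r$ by \eqref{SY}.
\end{proof}

\section{The smoothed sequential empirical process}\label{S:smooth}
Let $\Z_n^s(t,f)$ interpolate $\Z_n(\cdot,f)$ linearly between the points $k/n$, and put $\Z^s_n((u,v],f)=\Z_n^s(v,f)-\Z_n^s(u,f)$. Theorem 4 of \cite{SS} gives equicontinuity of this process under the moment hypotheses recalled above. These hypotheses can be dropped.

\begin{proposition}
If $\Z_n$ satisfies \eqref{AEC}, then $\Z_n^s$, indexed by intervals and $\F$, is asymptotically equicontinuous for $\mathrm{Leb}(A\triangle B)+\rho(f,g)$.
\end{proposition}

\begin{proof}
We have $|\Z_n^s(t,f)-\Z_n(t,f)|\le w_n(1/n)$. If $\mathrm{Leb}((u,v]\triangle(u',v'])\le\delta$, then either both intervals have length at most $\delta$, or $|u-u'|+|v-v'|\le\delta$. So the modulus of $\Z_n^s$ at $\delta$ is at most $2w_n(2\delta)+4w_n(1/n)$.
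\end{proof}

\section{Strongly mixing arrays}\label{S:mix}
From now on, $\rho(f,g)=\rho_p(f-g)$. The entropy conditions below make $(\F,\rho)$ totally bounded. Hence, in each of the positive results, fidi-convergence implies weak convergence of $\Z_n$ and of $\Z_n^s$.

\begin{theorem}[Algebraic mixing conditions]\label{T:alg}
Assume \eqref{M} and
\begin{equation}\label{entalg}
\limsup_{\eps\downarrow0}\frac{\log_2\Nb(\eps,\F,\rho_p)}{(\log_2\eps)^2}<2a.
\end{equation}
Then \eqref{AEC} holds.
\end{theorem}

\begin{corollary}\label{C:bdd}
Let $F\le1$ and $\alpha(k)=O(k^{-a})$ for some $a>1$. If $\log\Nb(\eps,\F,\rho_1)=o(\log^2\eps)$, in particular if the bracketing numbers are polynomial, then \eqref{AEC} holds for $\rho_1$.
\end{corollary}

To deduce the corollary, choose $p$ with $a>p/(p-2)$, truncate the functions $b_l$ at $2$, and use $\rho_p(b)^p\le2^{p-1}\rho_1(b)$ for $|b|\le2$.

For comparison, write $p=2+\lambda$ in \cite[Cor.~1]{SS}. Its hypotheses imply $\rho_p(F)<\infty$, polynomial $\rho_p$-bracketing numbers, and $\alpha(k)=O(k^{-(\nu-1)p/(p-2)})$. There $\nu\ge4$ must exceed the degree of the $\rho_2$-bracketing numbers. Theorem~\ref{T:alg} removes the factor $\nu-1$ and admits superpolynomial classes.

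For faster rates, put $\Psi_\gamma(x)=x^{1/\gamma}$ if $0<\gamma<1$, and $\Psi_1(x)=x\log(2+x)$.

\begin{theorem}[Geometric and subgeometric mixing conditions]\label{T:exp}
Let $\rho_p(F)<\infty$ for some $p\in(2,\infty)$ and $\alpha(k)\le c_\alpha\exp(-ck^\gamma)$ with $c>0$ and $0<\gamma\le1$. Suppose that $H(\eps)=\log\Nb(\eps,\F,\rho_p)$ satisfies
\begin{equation}\label{entexp}
\int_0^1\sqrt{H(\eps)}\,d\eps<\infty\qquad\text{and}\qquad\lim_{\eps\downarrow0}\eps^2\Psi_\gamma(H(\eps))=0.
\end{equation}
Then \eqref{AEC} holds.
\end{theorem}

For $\gamma<1$, condition \eqref{entexp} just says $H(\eps)=o(\eps^{-2\gamma})$. For $\gamma=1$, it is Ossiander's condition together with $H(\eps)=o(\eps^{-2}/\log(1/\eps))$. This covers $H(\eps)=\eps^{-2}\log^{-b}(1/\eps)$ for every $b>2$, whereas \cite[Cor.~2]{SS} requires a bounded class with $H(\eps)=o(\eps^{-1/2})$.

The next result shows that ``$<$'' cannot be replaced by ``$\le$'' in \eqref{entalg}, and that the limit in \eqref{entexp} cannot be replaced by boundedness. This is so even for $\mathbb G_n$, under $\varrho$-mixing and with brackets in the uniform norm.

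\begin{theorem}[Optimality]\label{T:opt}
In each of the following cases, there are identically distributed variables $X_1,X_2,\dots$ and a countable class $\F$ of $[0,1]$-valued functions that have the stated properties, and for which $\mathbb G_n$ is not asymptotically tight. Here $N(\eps)=\Nb(\eps,\F,\|\cdot\|_\infty)$.
\begin{itemize}
\item[(i)] For any $a>1$: $(X_i)$ is strictly stationary, $\varrho(k)=O(k^{-a})$, and $\log_2N(\eps)\le(2a+o(1))(\log_2\eps)^2$.
\item[(ii)] For any $\gamma\in(0,1)$: $(X_i)$ is strictly stationary, $\varrho(k)=O(e^{-ck^\gamma})$ for some $c>0$, and $\log N(\eps)=O(\eps^{-2\gamma})$.
\item[(iii)] $\varrho(k)=O(e^{-ck})$ for some $c>0$, $\int_0^1\sqrt{\log N(\eps)}\,d\eps<\infty$, and $\log N(\eps)=O(\eps^{-2}/\log(1/\eps))$.
\end{itemize}
\end{theorem}

Theorems~\ref{T:alg} and~\ref{T:exp} are based on two maximal inequalities. In both, $\G$ is a class of at most $N$ Borel functions with $|g|\le M$ and $\rho_p(g)\le\sigma$, and $q$ and $k\le n$ are arbitrary positive integers. The constants do not depend on $\G,N,M,\sigma,q,k$ or $n$.

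\begin{lemma}\label{L:alg}
Let $\alpha(\cdot)$ satisfy \eqref{M} and put $m=2^{\sqrt{(2/a)\log_2N}}$. For every $\theta>0$,
\[
\E\|S_{n,1,k}\|_\G\le C\Big(\sigma\sqrt{n\,m^{1+\theta}}+Mn^\theta\big(q\,m^{1+\theta}+nq^{-a}\big)\Big).
\]
\end{lemma}

\begin{lemma}\label{L:exp}
Let $\alpha(\cdot)$ be as in Theorem~\ref{T:exp} and put $H=\log(2N)$. For every $a>0$,
\[
\E\|S_{n,1,k}\|_\G\le C\Big(\sigma\sqrt{nH}+M\big(q\,\Psi_\gamma(H+\log n)+nq^{-a}\big)\Big).
\]
\end{lemma}

Under $\beta$-mixing, coupling gives a bound of the same shape with $\log N$ in place of $m$. Our substitute for coupling is the fact that strong mixing becomes $\varrho$-mixing once small events are discarded (Lemma~\ref{L:G}). Lemma~\ref{L:exp} uses the Cantor-type blocks of Merlev\`ede, Peligrad and Rio \cite{MPR09,MPR11}, and for $\gamma<1$ it is close to their Bernstein inequality. For $\gamma=1$, \cite[Thm.~2]{MPR09} would give the term $MH\log^2n$. We save the decisive logarithm by averaging over translates of the Cantor set.

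\section{Application}\label{S:app}
Let $\mathbb P_k$ and $\widetilde{\mathbb P}_{n-k}$ be the empirical measures of the first $k$ and the last $n-k$ observations. The change-point statistic considered in \cite[Sec.~5]{SS} is
\[
T_n=\sqrt n\max_{k<n}\frac{k(n-k)}{n^2}\|\mathbb P_k-\widetilde{\mathbb P}_{n-k}\|_\F.
\]
If all marginal laws agree, then $T_n=\max_k\|\Z_n(k/n,\cdot)-(k/n)\Z_n(1,\cdot)\|_\F$. Given fidi-convergence to a process $\Z$, our results yield $T_n\Rightarrow\sup_t\|\Z(t,\cdot)-t\Z(1,\cdot)\|_\F$ in the following two examples.

First, let the marginal law have a bounded density on $[0,1]^D$ and let $\F$ consist of the indicators of half-spaces. The bracketing numbers are polynomial, so by Corollary~\ref{C:bdd} any exponent $a>1$ suffices in every dimension.

Second, let $\F$ be a H\"older ball of smoothness $s$ on $[0,1]^D$, so that $H(\eps)=O(\eps^{-D/s})$ \cite[Thm.~2.7.1]{vdVW}. Theorem~\ref{T:exp} applies if $s>D/(2\gamma)$. Under geometric mixing this is the range $s>D/2$ known for independent data, while the integral condition of \cite{BH,SS} needs $s>2D$. The Wasserstein distance on an interval corresponds to $s=D=1$.

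\section{Discussion and Outlook}\label{S:disc}
For each of the three rate scales, we have found the entropy threshold for strongly mixing arrays. The thresholds do not depend on $p$, and they do not move if strong mixing is strengthened to $\varrho$-mixing. They are optimal as conditions on the rate and the entropy alone; a particular class may of course do better.

Two questions are left open. The example in Theorem~\ref{T:opt}(iii) is not stationary, and we do not know whether it can be made so. Also, the factor $n^\theta$ in Lemma~\ref{L:alg} excludes borderline rates such as $k^{-1}\log^{-b}k$ for bounded classes.

\section{Appendix}\label{S:proofs}
\subsection{Proof of Lemma~\ref{L:alg}}
Grothendieck's inequality was applied to strong mixing in \cite{DP}. We need its factorization form, in the way it is used in graph theory to pass from the cut norm to the spectral norm \cite{Alon}.

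\begin{lemma}\label{L:G}
Let $\mathcal A,\mathcal B$ be finite $\sigma$-fields and $\eta>0$. There are events $E^-\in\mathcal A$ and $E^+\in\mathcal B$, each of probability at most $\eta$, such that
\[
|\Cov(U,V)|\le8\eta^{-1}\alpha(\mathcal A,\mathcal B)\|U\|_2\|V\|_2
\]
for all $\mathcal A$-measurable $U$ vanishing on $E^-$ and all $\mathcal B$-measurable $V$ vanishing on $E^+$.
\end{lemma}

\begin{proof}
Grothendieck's theorem \cite[Thm.~2.1]{Pis} states that for a real bilinear form $\varphi$ on $\ell^\infty(S)\times\ell^\infty(T)$, with $S,T$ finite, there are probability measures $\mu^-,\mu^+$ such that $|\varphi(U,V)|\le2\|\varphi\|\|U\|_{L_2(\mu^-)}\|V\|_{L_2(\mu^+)}$. Apply it to the covariance, which has norm at most $4\alpha(\mathcal A,\mathcal B)$. Let $E^\pm$ be the union of the atoms $A$ with $\mu^\pm(A)>P(A)/\eta$. Then $P(E^\pm)\le\eta$, and $\mu^\pm\le P/\eta$ outside $E^\pm$.
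\end{proof}

Moment recursions over scales are classical for $\varrho$-mixing sequences \cite{Shao}. To obtain the exact constant, we split each block into many pieces and use their order statistics.

\begin{proof}[Proof of Lemma~\ref{L:alg}]
We may assume $M=1$, $\sigma\le1$ and $q<n$. Rounding towards zero and passing to the limit, we may also assume that each $g\in\G$ takes finitely many values. Put $Y_i(g)=g(X_{i,n})-\E g(X_{i,n})$ for $i\le k$, and $Y_i(g)=0$ for $i>k$. For a set $I$ of indices, let $S_I=\sum_{i\in I}Y_i$, and let $\mathcal A_I$ be the finite $\sigma$-field generated by all $Y_i(g)$ with $i\in I$ and $g\in\G$.

Fix $B=2^\kappa$, with $\kappa\in\mathbb N$ so large that $5\kappa\le B^\theta$ and $10\kappa\le\sqrt B$. Let $\ell_j=qB^j$, and let $J\ge1$ be minimal with $\ell_J\ge n$, so that $\ell_J\le Bn$. For $0\le j\le J$, split $\{1,\dots,\ell_J\}$ into consecutive blocks of length $\ell_j$. These are the blocks of level $j$.

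\emph{Step 1: exceptional events.} Let $I$ be a block of level $j+1$ with children $I_1,\dots,I_B$. Call $A\subset\{1,\dots,B\}$ admissible if its elements have the same parity and $\#A=2^u$ for some $0\le u<\kappa$. If $u\ge1$, split $A$ into its lower half $A^-$ and its upper half $A^+$. The unions of the corresponding children are more than $\ell_j$ apart. Apply Lemma~\ref{L:G} to their $\sigma$-fields with $\eta=16c_\alpha q^{-a}$. This gives events $E_A^\pm$ outside which the covariance bound holds with the factor
\[
\tau_j=\tfrac12B^{-aj}.
\]
Let $E_I\in\mathcal A_I$ be the union of all these events. It does not depend on $g$, and $P(E_I)\le Cq^{-a}$.

Define $\widetilde S_I=S_I$ on level $0$, and $\widetilde S_I=\one_{E_I^c}\sum_l\widetilde S_{I_l}$ on higher levels. By induction, for $I$ of level $j$,
\begin{equation}\label{R}
\|S_I-\widetilde S_I\|_\G\le R_I:=2\sum_{I'\subset I}\#I'\,\one_{E_{I'}},\qquad\E R_I\le CJq^{-a}\ell_j,
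\end{equation}
where the sum runs over blocks of level at least $1$. Now fix $g$ and suppress it in the notation. By \eqref{var} and \eqref{R}, $\E|\widetilde S_I|\le C_1(\sigma\sqrt{\ell_j}+Jq^{-a}\ell_j)$. Put
\[
D=(8B)^{2B},\qquad y_j=DC_1\sigma\sqrt{\ell_j},\qquad Z_I=\big(|\widetilde S_I|-DC_1Jq^{-a}\ell_j\big)_+ .
\]
The subtracted term is additive over children. Together with Markov's inequality, this gives
\begin{equation}\label{Z}
Z_I\le\one_{E_I^c}\sum_{l=1}^BZ_{I_l}\quad(j\ge1),\qquad P(Z_I>y_j)\le1/D\quad(j\ge0).
\end{equation}
Let $b_j(r)$ be the maximum of $\|Z_I\|_r$ over the blocks of level $j$. Clearly $b_0(r)\le2q$.

\emph{Step 2: the recursion.} We claim that, for $r\ge B$,
\begin{equation}\label{rec}
b_{j+1}(r)\le8B\,b_j(r/2)+4\kappa\,\Gamma_j(r)\,b_j(r),\qquad\Gamma_j(r)=B^{(1-aj\kappa/r)_+}.
\end{equation}
Fix $I$ of level $j+1$. Let $G_A=\Omega$ if $\#A=1$, and $G_A=(G_{A^-}\setminus E_A^-)\cap(G_{A^+}\setminus E_A^+)$ for larger admissible sets. Then $G_A\supset E_I^c$, and $G_A$ depends only on the children indexed by $A$. Put $W_A=\one_{G_A}\min_{l\in A}Z_{I_l}$ and $e_u=\max_{\#A=2^u}\E W_A^r$. For $u\ge1$,
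\[
W_A^r\le\big(\one_{(E_A^-)^c}W_{A^-}^{r/2}\big)\big(\one_{(E_A^+)^c}W_{A^+}^{r/2}\big).
\]
Each factor has mean at most $b_j(r/2)^{r/2}$ and second moment at most $e_{u-1}$. Step 1 therefore gives $e_u\le b_j(r/2)^r+\tau_je_{u-1}$. Since $\tau_j\le1/2$ and $e_0\le b_j(r)^r$, we obtain
\[
e_u\le2b_j(r/2)^r+\tau_j^ub_j(r)^r.
\]
Order the $B/2$ variables $Z_{I_l}$ of one parity as $Z_{(1)}\ge Z_{(2)}\ge\cdots$. Their sum is at most $\sum_{u<\kappa}2^uZ_{(2^u)}$. On $E_I^c$ we have $Z_{(2^u)}\le\max_{\#A=2^u}W_A$, and this maximum has $L_r$-norm at most $(2^Be_u)^{1/r}\le2e_u^{1/r}$. Adding both parities in \eqref{Z} yields
\[
\|Z_I\|_r\le4\sum_{u=0}^{\kappa-1}2^u\big(2b_j(r/2)+\tau_j^{u/r}b_j(r)\big).
\]
As $(2\tau_j^{1/r})^u\le\max(1,2\tau_j^{1/r})^\kappa\le\Gamma_j(r)$, this proves \eqref{rec}.

\emph{Step 3: solving the recursion.} Write $r=2^hr_0$ with $h\in\mathbb N_0$ and $B\le r_0<2B$. By \eqref{Z} and H\"older's inequality,
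\[
b_j(r_0/2)\le y_j+D^{-1/r_0}b_j(r_0)\le y_j+\frac{b_j(r_0)}{8B}.
\]
Put $z_j=\max_{0\le i\le h}(8B)^{-i}b_j(2^ir_0)$ and $\Gamma_j=\Gamma_j(r)$. Since $\Gamma_j(\cdot)$ is nondecreasing and at least $1$, the last display and \eqref{rec} give
\[
z_{j+1}\le8By_j+5\kappa\Gamma_jz_j.
\]
With $\Pi_i=\prod_{j=i}^{J-1}5\kappa\Gamma_j$ and $t_i=\sigma\sqrt{\ell_i}\,\Pi_{i+1}$, it follows that $z_J\le2q\Pi_0+C\sum_{i<J}t_i$. We have $(5\kappa)^J\le(Bn)^\theta$ and $\sum_{j\ge0}(1-aj\kappa/r)_+\le1+r/(2a\kappa)$. Hence
\[
\Pi_0\le Cn^\theta2^{r/(2a)}.
\]
The ratio $t_{i-1}/t_i=5\kappa\Gamma_i/\sqrt B$ is nonincreasing in $i$. So $(t_i)$ is log-convex, and $t_i\le\max(t_0,t_{J-1})$. The ratio is at most $1/2$ for $i\ge r$, whence $\sum_it_i\le(r+3)\max(t_0,t_{J-1})$. Finally, $t_0\le q\Pi_0$, $t_{J-1}\le\sigma\sqrt n$ and $(8B)^h\le r^{\kappa+3}$. Altogether,
\begin{equation}\label{ros}
b_J(r)\le Cr^{\kappa+4}\big(\sigma\sqrt n+n^\theta q\,2^{r/(2a)}\big).
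\end{equation}

\emph{Step 4: conclusion.} Applying \eqref{R} to the block of level $J$, we get
\[
\E\|S_{n,1,k}\|_\G\le N^{1/r}\max_{g\in\G}b_J(r)+CJnq^{-a}.
\]
Choose $r=B+\sqrt{2a\log_2N}=B+a\log_2m$. Then $N^{1/r}\le\sqrt m$, $2^{r/(2a)}\le C\sqrt m$ and $r^{\kappa+4}\le Cm^{\theta/2}$. As $J\le Cn^\theta$, the assertion follows from \eqref{ros}.
\end{proof}

\subsection{Proof of Lemma~\ref{L:exp}}
Let $M=1$, define $Y_i$ as above, and put $Y_i=0$ for $i\le0$. Let $J\ge1$ be minimal with $c2^J/2\ge H+2\log n$. Put $g_j=\lceil2^{j/\gamma}\rceil$ and $L=\lceil2\sum_{j=0}^J2^{-j}g_j\rceil$. Then $L\le C2^{J(1/\gamma-1)}$ if $\gamma<1$, and $L\le CJ$ if $\gamma=1$. In both cases,
\begin{equation}\label{HL}
HL\le C\Psi_\gamma(H+\log n).
\end{equation}
For $0\le j\le J$, partition the integers into nested blocks of length $qL2^j$, and delete the last $qg_j$ points of every block of level $j$. The remaining set $\mathcal C$ is periodic and has density $\pi\ge1/2$. The average of $\one_{\mathcal C}$ over all translates within one period is the constant $\pi$. It therefore suffices to bound $\E\|S'\|_\G$ for $S'=\sum_{i\in\mathcal C}Y_i$, uniformly over translations of the whole construction.

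Fix $g\in\G\cup(-\G)$. Put $c_1=\min(1/2,c/8)$, $t=c_1/(qL)$ and $T_I=t\sum_{i\in I\cap\mathcal C}Y_i$. On level $j$ we have $|T_I|\le2c_12^j$, and always $\E e^{T_I}\ge1$. On level $0$, the bound $e^x\le1+x+x^2$ for $|x|\le1$ and \eqref{var} give
\[
\log\E e^{T_I}\le Ct^2\sigma^2\#(I\cap[1,n]).
\]
For nonnegative variables, $|\Cov(U,V)|\le\alpha(\sigma(U),\sigma(V))\|U\|_\infty\|V\|_\infty$. If $I$ has the children $I_1,I_2$ of level $j$, their parts in $\mathcal C$ are more than $qg_j$ apart. Consequently,
\[
\log\E e^{T_I}\le\log\E e^{T_{I_1}}+\log\E e^{T_{I_2}}+c_\alpha\exp(-cq^\gamma2^j/2).
\]
The last term is needed only if both children meet $[1,n]$, which happens for at most $1+n/(qL2^j)$ blocks $I$. Let $T_1,T_2,\dots$ be the variables of the at most $n$ blocks of level $J$ that meet $[1,n]$, in their natural order. Summing over all levels,
\[
\sum_l\log\E e^{T_l}\le\Lambda:=C(t^2\sigma^2n+1+tnq^{-a}).
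\]

Put $V_l=e^{T_l}/\E e^{T_l}\le\exp(c2^J/4)$ and $\Pi_l=V_1\cdots V_l$. For $x\ge0$, let $\tau$ be the first $l$ with $\Pi_l>e^x$. Then
\[
\E\Pi_{\tau\wedge l}-\E\Pi_{\tau\wedge(l-1)}=\Cov(\Pi_{l-1}\one_{\{\tau\ge l\}},V_l)\le c_\alpha e^x\exp(-c2^J/2).
\]
Markov's inequality for the stopped product and the choice of $J$ give
\[
P(tS'(g)>\Lambda+x)\le e^{-x}+\frac{c_\alpha}{2Nn}.
\]
We take a union bound over $2N$ functions and integrate, using $|S'|\le2n$. This yields $\E\|S'\|_\G\le(\Lambda+H+1)/t+2c_\alpha$, and therefore
\[
\E\|S_{n,1,k}\|_\G\le C\Big(\frac{\sigma^2n}{qL}+qLH+nq^{-a}\Big).
\]
Replace $q$ by $\max(q,\lceil\sigma\sqrt{n/H}/L\rceil)$ and use \eqref{HL}.\qed

\subsection{Proofs of Theorems~\ref{T:alg} and~\ref{T:exp}}
We chain with a truncation that depends on the level, following \cite{Oss}. The usual nested partitions would turn an entropy of order $\log^2\eps$ into one of order $|\log\eps|^3$. Even counting all pairs of brackets of two consecutive levels would lose a factor $2$ in \eqref{entalg}. We avoid the first loss by a telescoping sum of truncated differences, and the second by the following lemma of \cite{ADD}.

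\begin{lemma}\label{L:span}
Let $d\in\mathbb N$. Every graph on $N$ vertices has a subgraph with at most $2N^{1+1/d}$ edges in which the endpoints of each original edge are joined by a path of length at most $2d$.
\end{lemma}

\begin{proof}
Run through the edges, and keep an edge unless its endpoints are already joined by a path of at most $2d$ kept edges. The result has no cycle of length at most $2d+1$. Suppose it has more than $N(1+N^{1/d})$ edges. Repeatedly deleting vertices of degree at most $1+N^{1/d}$ then leaves a nonempty graph in which all degrees are larger than that. In this graph, the paths of length $d$ from one vertex have more than $N$ distinct endpoints, which is impossible.
\end{proof}

Under the hypotheses of Theorem~\ref{T:exp}, \eqref{M} holds for every $a>p/(p-2)$, and we fix one such $a$. The inequality $a>p/(p-2)$ is equivalent to $\frac p{p-1}(1+\frac1a)<2$. We can therefore choose $s,\chi>0$ and $\omega\in(0,1)$ with
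\begin{equation}\label{param}
s(p-1)\ge1+\omega,\qquad a\chi\ge1+s+\omega,\qquad1+s+\chi\le2-\omega.
\end{equation}
Let $N_k=\Nb(2^{-k},\F,\rho_p)$. For $f\in\F$, let $(\pi_kf,\Delta_kf)$ be one of $N_k$ fixed pairs with $|f-\pi_kf|\le\Delta_kf$ and $\rho_p(\Delta_kf)\le2^{-k}$. Fix $d\in\mathbb N$ and put $\bar N_k=10N_{k+1}^{1+1/d}$. Lemma~\ref{L:alg} or Lemma~\ref{L:exp}, applied to classes of at most $\bar N_k$ functions, gives a bound of the form
\begin{equation}\label{form}
\E\|S\|_\G\le C\big(\sigma\sqrt{nv_k}+M\zeta_n(q\,m_{k,n}+nq^{-a})\big)
\end{equation}
with $\zeta_n\ge1$. Here and below, $S=S_{n,1,i}$ for an arbitrary $i\le n$.

\begin{proposition}\label{P:chain}
For integers $0\le k_0<K$ and $\lambda=\sqrt n\,2^{-K}$,
\begin{multline*}
n^{-1/2}\E^*\sup_{f\in\F}|S(f-\pi_{k_0}f)|\\
\le C\Big(\sum_{k\ge k_0}2^{-k}\sqrt{v_k}+\zeta_n\lambda+\frac{\zeta_n}\lambda\sum_{k=k_0}^{K-1}2^{-\omega(K-k)}4^{-k}m_{k,n}+\lambda N_{k_0}2^{-\omega(K-k_0)}\Big),
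\end{multline*}
where $C$ does not depend on $n$, $i$, $k_0$ or $K$.
\end{proposition}

\begin{proof}
Put $M_k=2^{-k}2^{s(K-k)}$ and $T_k(x)=\max(-M_k,\min(x,M_k))$. By \eqref{param},
\begin{equation}\label{tail}
\sqrt n\,2^{-kp}M_k^{1-p}\le\lambda2^{-\omega(K-k)}.
\end{equation}
With $h_k=T_k(f-\pi_kf)-T_{k+1}(f-\pi_{k+1}f)$, we decompose
\[
f-\pi_{k_0}f=R+\sum_{k=k_0}^{K-1}h_k+T_K(f-\pi_Kf).
\]
The remainder satisfies $|R|\le\Delta_{k_0}f\,\one_{\{\Delta_{k_0}f>M_{k_0}\}}$. There are at most $N_{k_0}$ such majorants, each with $\rho_1$-norm at most $2^{-k_0p}M_{k_0}^{1-p}$. By \eqref{tail}, $R$ contributes the last term of the assertion. The function $T_K(f-\pi_Kf)$ is bounded by $2^{-K}$ and contributes at most $2\lambda$.

To treat $h_k$, apply Lemma~\ref{L:span} to the graph with edges $\{\pi_kf,\pi_{k+1}f\}$, $f\in\F$, which has at most $2N_{k+1}$ vertices. We obtain a set $\mathcal E_k$ of at most $8N_{k+1}^{1+1/d}$ functions $e$ with $\rho_p(e)\le2^{1-k}$, such that every difference $\pi_{k+1}f-\pi_kf$ is a sum $\sum_ue_u$ of at most $2d$ elements of $\pm\mathcal E_k$. Let $\mathcal B_k$ consist of the functions
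\[
M_k\one_{\{\Delta_kf>M_k\}},\qquad M_k\one_{\{\Delta_{k+1}f>M_{k+1}\}},\qquad M_k\one_{\{|e|>M_k\}}\qquad(f\in\F,\ e\in\mathcal E_k).
\]
Then $\#\mathcal B_k\le\bar N_k$. Since $M_k=2^{1+s}M_{k+1}$, Markov's inequality shows that each $b\in\mathcal B_k$ satisfies $\rho_p(b)\le C2^{-k}$ and $\rho_1(b)\le C2^{-kp}M_k^{1-p}$.

At points where $\Delta_kf\le M_k$, $\Delta_{k+1}f\le M_{k+1}$ and all $|e_u|\le M_k$, no truncation takes place, so $h_k=\sum_uT_k(e_u)$. Elsewhere, the two sides differ by at most $(2d+2)M_k$. Hence $|h_k-\sum_uT_k(e_u)|$ is at most $2d+2$ times a sum of at most $2d+2$ members of $\mathcal B_k$. Since $|h|\le b$ implies $|S(h)|\le S(b)+2n\rho_1(b)$, we get
\[
\sup_{f\in\F}|S(h_k)|\le C\Big(\max_{e\in\mathcal E_k}|S(T_k(e))|+\|S\|_{\mathcal B_k}+n2^{-kp}M_k^{1-p}\Big).
\]
The last term is handled by \eqref{tail}. To the first two we apply \eqref{form} with $\sigma=C2^{-k}$, $M=M_k$ and $q=\lceil2^{\chi(K-k)}\rceil$. As $M_k=2^{-K}2^{(1+s)(K-k)}$, \eqref{param} gives
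\[
\sqrt n\,M_kq^{-a}\le\lambda2^{-\omega(K-k)},\qquad n^{-1/2}M_kq\le2\lambda^{-1}2^{-\omega(K-k)}4^{-k}.
\]
Summation over $k$ finishes the proof.
\end{proof}

We now show that, in both theorems,
\begin{equation}\label{goal}
\lim_{k_0\to\infty}\limsup_{n\to\infty}\max_{i\le n}n^{-1/2}\E^*\sup_{f\in\F}|S_{n,1,i}(f-\pi_{k_0}f)|=0.
\end{equation}

\emph{Algebraic case.} By \eqref{entalg}, there are $\xi\in(0,1)$ and $d\in\mathbb N$ with $\log_2\bar N_k\le2a(1-\xi)^2k^2$ for all large $k$. The number $m$ of Lemma~\ref{L:alg} is then at most $4^{(1-\xi)k}$. Decrease $\omega$ so that $\omega\le2\xi^2$, and fix $0<\theta<\min(\xi,\omega/12)$. For large $k$, \eqref{form} then holds with $v_k=m_{k,n}=4^k2^{-\omega k}$ and $\zeta_n=n^\theta$.

Choose $K$ with $n^{-2\theta}/2<\lambda\le n^{-2\theta}$. In Proposition~\ref{P:chain}, the first term is $O(2^{-\omega k_0/2})$ and the second is at most $n^{-\theta}$. The third is at most $2n^{3\theta}K2^{-\omega K}\le Cn^{3\theta-\omega/4}$. The fourth tends to zero for fixed $k_0$. This proves \eqref{goal}.

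\emph{Geometric and subgeometric case.} Take $d=1$. Then \eqref{form} holds with
\[
\zeta_n=1,\qquad v_k=\log(2\bar N_k),\qquad m_{k,n}=\Psi_\gamma(v_k)+\Psi_\gamma(\log n).
\]
By \eqref{entexp}, $\sum_k2^{-k}\sqrt{v_k}<\infty$ and $4^{-k}\Psi_\gamma(v_k)\to0$. Fix $\lambda_0\in(0,1)$ and choose $K$ with $\lambda_0/2<\lambda\le\lambda_0$. The sum in the third term of Proposition~\ref{P:chain} is at most
\[
\sum_{k=0}^{K-1}2^{-\omega(K-k)}4^{-k}\Psi_\gamma(v_k)+K2^{-\omega K}\Psi_\gamma(\log n),
\]
which tends to zero as $n\to\infty$. So does the fourth term. Letting $\lambda_0\downarrow0$ and then $k_0\to\infty$ proves \eqref{goal}.

\emph{Conclusion.} We finish with a device of \cite{AP}. Partition $\F$ according to the value of $\pi_{k_0}f$. For every ordered pair of cells that contains a pair of functions at distance at most $\delta$, fix one such pair $(\phi,\psi)$. Then
\[
\|S\|_{\F_\delta}\le4\sup_{f\in\F}|S(f-\pi_{k_0}f)|+\max_{(\phi,\psi)}|S(\phi-\psi)|.
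\]
The maximum runs over at most $N_{k_0}^2$ pairs, so by \eqref{var} its mean is at most $CN_{k_0}\delta\sqrt n$. Together with \eqref{goal}, this gives \eqref{E}. Theorem~\ref{T:crit}(b) now yields \eqref{AEC}.\qed

\subsection{Proof of Theorem~\ref{T:opt}}
We construct binary sequences in which long runs of ones are unusually likely, and then take many independent copies. The mixing rate survives this operation by the theorem of Cs\'aki and Fischer \cite[Sec.~5]{Bra}: if the $\sigma$-fields $\mathcal A_l\vee\mathcal B_l$ are independent, then
\begin{equation}\label{CF}
\varrho\Big(\bigvee_l\mathcal A_l,\bigvee_l\mathcal B_l\Big)=\sup_l\varrho(\mathcal A_l,\mathcal B_l).
\end{equation}

\begin{lemma}\label{L:ren}
Let $x$ be concave and strictly increasing on $[0,\infty)$, with $x(0)=0$ and $x(k)/k\to0$. Put $G=2^{-x}$ and $\mu=\sum_{k\ge0}G(k)$, and suppose that $\sum_kG(k)^{1/2}<\infty$. Then there is a strictly stationary binary sequence $(\xi_t)$ with mean $1-1/\mu$ such that $P(\xi_1=\dots=\xi_n=1)\ge G(n)/\mu$ for all $n$, and
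\[
\varrho(g)^2\le CG(g)^{1/2}+2\sum_{s\ge g}s\,\big(x(s)-x(s-1)\big)^2\,4^{x(s/2)-x(s-1)},\qquad g\ge1.
\]
\end{lemma}

\begin{proof}
Take the stationary renewal process on the integers whose spacings have the law $f(k)=G(k-1)-G(k)$, $k\ge1$. Let $\xi_t=0$ at renewal times and $\xi_t=1$ otherwise. Let $u(k)$ be the renewal sequence, with $u(0)=1$ and $u(k)=0$ for $k<0$.

By concavity, $G(k+l)\ge G(k)G(l)$. Hence the power series with $\sum_k|c_k|G(k)^{-1/2}<\infty$ form a Banach algebra. Since $G(k)^{1/k}\to1$, the weighted Wiener lemma \cite{GRS} says that every element without zeros in the closed unit disc is invertible. This applies to $\sum_kG(k)z^k=(1-\sum_kf(k)z^k)/(1-z)$, because $f(1)>0$. Its inverse has the coefficients $u(k)-u(k-1)$, which sum to $1/\mu$. Consequently,
\begin{equation}\label{renrate}
|u(k)-1/\mu|\le CG(k_+)^{1/2}\quad\text{for all integers }k.
\end{equation}

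Let $-A$ be the last renewal at or before $0$, and let $g+R$ be the first one at or after $g$. Both $A$ and $R$ have the law $p_i=G(i)/\mu$, which gives the bound for runs. The spacings before $-A$, the spacings after $g+R$ and the pair $(A,R)$ are independent. So $\varrho(g)$ is the maximal correlation of $A$ and $R$. With $p_{ij}=P(A=i,R=j)$, the Cauchy--Schwarz inequality gives
\[
\varrho(g)^2\le\sum_{i,j\ge0}\frac{(p_{ij}-p_ip_j)^2}{p_ip_j}.
\]
We distinguish whether there is a renewal strictly between $0$ and $g$, and use $G(i)=\sum_{s\ge1}f(i+s)$. This shows that $p_{ij}-p_ip_j=f(i+j+g)/\mu+d_{ij}$, where
\[
d_{ij}=\frac1\mu\sum_{s,t\ge1}f(i+s)f(j+t)\Big(u(g-s-t)-\frac1\mu\Big).
\]
In particular, $|d_{ij}|\le\mu p_ip_j$. By \eqref{renrate} and supermultiplicativity of $G$,
\[
\sum_{i,j}\frac{d_{ij}^2}{p_ip_j}\le\mu\sum_{i,j}|d_{ij}|\le C\sum_{s,t\ge1}G(s)G(t)G((g-s-t)_+)^{1/2}\le CG(g)^{1/2}.
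\]
For the other part, put $s=i+j+g$. Concavity gives $G(i)G(j)\ge G(s/2)^2$. Each value of $s$ occurs at most $s$ times, and $f(s)\le G(s-1)(x(s)-x(s-1))$. The assertion follows.
\end{proof}

For geometric rates a renewal process is of no use, because a long run can be detected from its two ends. We use instead a perturbation that disappears as soon as a short stretch of the run is unobserved.

\begin{lemma}\label{L:geo}
There are constants $j_0$ and $C$ such that for every $j>j_0$ there is a binary vector $(\xi_1,\dots,\xi_{2^j})$ with $\E\xi_t=e^{-1/j_0}$ for all $t$, with $\varrho(g)\le Ce^{-g/80}$ for all $g$, and with
\[
P(\xi_1=\dots=\xi_{2^j}=1)\ge\exp(-2^j/j).
\]
\end{lemma}

\begin{proof}
Let $j_0$ be a large integer and $x_j=2^j/\max(j,j_0)$. Let $\omega_j$ be the point mass at $(1,\dots,1)\in\{0,1\}^{2^j}$. For $j\le j_0$, let $\mu_j$ be the law of $2^j$ independent Bernoulli variables with mean $e^{-1/j_0}$. For $j>j_0$, choose $d$ such that $r=2^d\in(j/16,j/8]$, and define
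\[
\mu_j=\mu'+\nu,\qquad\mu'=\mu_{j-1}\otimes\mu_{j-1},\qquad\nu=e^{-x_j}(\omega_{j-d}-\mu_{j-d})^{\otimes r}.
\]
We call the $r$ blocks of length $2^{j-d}$ cells. The signed measure $\nu$ vanishes when one cell is integrated out. So $\mu_j$ has total mass one and the required one-dimensional marginals.

\emph{Positivity.} We show by induction that
\begin{equation}\label{dom}
\mu_j\ge(1-2^{-j})\,\mu_{j-1}\otimes\mu_{j-1},\qquad\mu_j\ge e^{-x_j}\omega_j.
\end{equation}
This is clear for $j\le j_0$. Let $j>j_0$. For a set $A$ of cells, let $\sigma_A$ be the product of $\omega_{j-d}$ over the cells in $A$ and of $\mu_{j-d}$ over the others. Then $\nu=e^{-x_j}\sum_A(-1)^{r-\#A}\sigma_A$.

Suppose that $A$ is partitioned into dyadic blocks of lengths $2^{j-e_1},2^{j-e_2},\dots$, with $1\le e_l\le d$. Descend the dyadic tree, applying the first inequality of \eqref{dom} fewer than $r$ times and the second one to each block of the partition. This gives
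\begin{equation}\label{desc}
\mu'\ge2^{-r}\exp\Big(-\sum_lx_{j-e_l}\Big)\sigma_A.
\end{equation}
Now let $A$ omit $k\ge1$ cells, and use its maximal dyadic blocks. The sibling of such a block contains an omitted cell, so there are at most $k$ maximal blocks of each length. Moreover, $x_{j-e}\le x_j2^{-e}(1+2e/j)$ and $\sum_l2^{-e_l}=1-k/r$. Hence
\[
\sum_lx_{j-e_l}\le x_j\Big(1-\frac kr+\frac{2k}j\sum_{e\ge1}e2^{-e}\Big)=x_j\Big(1-\frac kr+\frac{4k}j\Big)\le x_j-\frac{4x_j}j.
\]
It follows that
\[
e^{-x_j}\sum_{\#A<r}\sigma_A\le4^re^{-4x_j/j}\mu'\le2^{-j}\mu'
\]
if $j_0$ is large. Thus $\mu_j\ge(1-2^{-j})\mu'+e^{-x_j}\omega_j$, which proves \eqref{dom}.

\emph{Mixing.} Let $\varrho_j(g)$ be the coefficient under $\mu_j$, so that $\varrho_{j_0}=0$. By \eqref{CF}, the coefficient under $\mu'$ is at most $\varrho_{j-1}(g)$. If $g\ge32x_j$, then $g>2^{j-d+1}$ and the gap between past and future contains a whole cell. In this case $\nu$ has no effect, and $\varrho_j(g)\le\varrho_{j-1}(g)$.

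For general $g$, let $U$ depend on the coordinates up to $t$ and $V$ on those from $t+g$ onwards, both with norm one in $L_2(\mu')$. Given $A$, let $A^-$ consist of its cells that start at or before $t$, and $A^+$ of its cells that end after $t$. Then $\#A^-+\#A^+\le r+1$. Apply \eqref{desc} to $A^\pm$, partitioned into single cells. For large $j_0$, this gives
\[
\int|UV|\,d\sigma_A\le\Big(\int U^2\,d\sigma_{A^-}\int V^2\,d\sigma_{A^+}\Big)^{1/2}\le2^re^{(r+1)x_{j-d}/2}\le2^re^{0.55x_j}.
\]
Therefore $|\int UV\,d\nu|\le4^re^{-0.45x_j}\le e^{-0.4x_j}$. The same bound holds with $U$ or $V$ replaced by $1$. If $U$ and $V$ are centered under $\mu'$, their covariance under $\mu_j$ is thus at most $\varrho_{j-1}(g)+2e^{-0.4x_j}$ in absolute value. By \eqref{dom}, their variances under $\mu_j$ are at least $1-2^{-j}$. Hence
\[
\varrho_j(g)\le(1-2^{-j})^{-1}\big(\varrho_{j-1}(g)+2e^{-0.4x_j}\one_{\{32x_j>g\}}\big).
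\]
Since $x_j$ grows geometrically, iteration gives $\varrho_j(g)\le Ce^{-g/80}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt}]
Suppose we are given integers $n_k\uparrow\infty$ and $N_k$, and binary sequences $\xi^{(k)}$ with the following properties. All terms have the same mean $\bar\xi<1$, the $\varrho$-coefficients have a common summable bound, and
\[
P(\xi^{(k)}_1=\dots=\xi^{(k)}_{n_k}=1)\ge1/N_k.
\]
Take independent copies $\xi^{(k,l)}$, $l\le N_k$, $k\ge1$, and put $X_t=(\xi_t^{(k,l)})_{k,l}$. By \eqref{CF}, $(X_t)$ obeys the same bound on $\varrho$. Let $\F$ consist of $0$ and the functions $f_{k,l}(x)=n_k^{-1/2}x_{k,l}$. Then
\begin{equation}\label{entex}
N(\eps)\le1+N_1+\dots+N_k\quad\text{for }n_{k+1}^{-1/2}\le\eps<n_k^{-1/2},
\end{equation}
and
\begin{equation}\label{bad}
P\Big(\max_l\mathbb G_{n_k}(f_{k,l})=1-\bar\xi\Big)\ge1-e^{-1}\quad\text{for all }k.
\end{equation}

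Suppose that $\mathbb G_n$ were asymptotically tight. For every $\eta>0$, there would be a finite partition of $\F$ such that the largest oscillation of $\mathbb G_n$ on a cell exceeds $\eta$ with limiting probability less than $\eta$ \cite[Thm.~1.5.6]{vdVW}. For large $k$, each $f_{k,l}$ lies in an infinite cell. Since $\sup_n\operatorname{Var}\mathbb G_n(f_{k,l})\le C/n_k$, every infinite cell contains functions whose variance is as small as we please, uniformly in $n$. So $\limsup_kP(\max_l|\mathbb G_{n_k}(f_{k,l})|>2\eta)\le2\eta$, which contradicts \eqref{bad} for small $\eta$. It remains to choose the sequences.

(i) Let $\phi(u)=au^2/2+u^{3/2}$ and $x(k)=\phi(\log_2(k+k_0))-\phi(\log_2k_0)$, with $k_0$ so large that $x$ is concave. As $s\to\infty$, we have $x(s)-x(s-1)=O(s^{-1}\log s)$ and
\[
x(s-1)-x(s/2)=a\log_2s+\tfrac32\sqrt{\log_2s}+O(1).
\]
The summands in Lemma~\ref{L:ren} are therefore $O(s^{-2a-1})$, and $\varrho(g)=O(g^{-a})$. Use this sequence for every $k$, with $n_k=4^k$ and $N_k=\lceil\mu/G(4^k)\rceil$. Then $\log_2N_k=(2a+o(1))k^2$, and \eqref{entex} gives the entropy bound.

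(ii) Proceed in the same way with $x(k)=k^\gamma$. Since $x(s-1)-x(s/2)\ge(1-2^{-\gamma})s^\gamma-1$, Lemma~\ref{L:ren} gives $\varrho(g)=O(e^{-cg^\gamma})$. Here $\log N_k=O(n_k^\gamma)$, and so $\log N(\eps)=O(\eps^{-2\gamma})$.

(iii) Let $j_k=j_0+k^4$, $n_k=2^{j_k}$ and $N_k=\lceil\exp(n_k/j_k)\rceil$. Let $\xi^{(k)}$ be the vector of Lemma~\ref{L:geo} for $j=j_k$, continued by independent Bernoulli variables with the same mean. In the range of \eqref{entex}, $\log N(\eps)\le Cn_k/j_k$. This is $O(\eps^{-2}/\log(1/\eps))$, and
\[
\int_0^1\sqrt{\log N(\eps)}\,d\eps\le C\sum_kj_k^{-1/2}<\infty.\qedhere
\]
\end{proof}

\end{document}
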